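# A short proof of the hidden Q-structure of the six-dimensional tensor hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lavau, Samtleben and Strobl proved that the structure constants of the non-abelian (1,0) superconformal models in six dimensions define a vector field $Q$ with $Q^2=0$, and hence a Lie 3-algebra. Their proof verifies twelve tensor identities, using auxiliary tensors from the next level of the hierarchy. We give a short, self-contained proof for the same vector field. Two computations of a few lines treat the coordinates of degrees 1 and 2. The five identities in degree 3, which take up most of the original proof, then follow from $Q^2Q=QQ^2$.

## 1. The theorem

Let $V$ and $W$ be finite-dimensional real vector spaces, with indices $p,q,r,\dots$ and $I,J,L$ respectively. The models of Samtleben, Sezgin and Wimmer [SSW] are specified by tensors
$$f_{rs}{}^t=f_{[rs]}{}^t,\qquad d^I_{rs}=d^I_{(rs)},\qquad h^r_I,\qquad g^{Ir},\qquad b_{Irs}.$$
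They are subject to the following constraints [LSS, (3.1)], in which brackets on indices have weight one:

$$
\begin{aligned}
&\text{(H1)}&& 2\big(d^J_{r(u}d^I_{v)s}-d^I_{rs}d^J_{uv}\big)h^s_J=2f_{r(u}{}^s d^I_{v)s}-b_{Jsr}d^J_{uv}g^{Is},\\
&\text{(H2)}&& \big(d^J_{rs}b_{Iut}+d^J_{rt}b_{Isu}+2d^L_{ru}b_{Lst}\delta^J_I\big)h^u_J=f_{rs}{}^ub_{Iut}+f_{rt}{}^ub_{Isu}+g^{Ju}b_{Iur}b_{Jst},\\
&\text{(H3)}&& f_{[pq}{}^uf_{r]u}{}^s=\tfrac13h^s_Id^I_{u[p}f_{qr]}{}^u,\\
&\text{(H4)}&& h^r_Ig^{It}=0,\\
&\text{(H5)}&& f_{rs}{}^th^r_I=d^J_{rs}h^t_Jh^r_I,\\
&\text{(H6)}&& g^{Js}h^r_Lb_{Isr}=2h^s_Ih^r_Ld^J_{rs},\\
&\text{(H7)}&& \big(d^J_{rt}h^s_J-f_{rt}{}^s\big)g^{It}=g^{It}g^{Js}b_{Jtr},\\
&\text{(H8)}&& b_{Jr(s}d^J_{uv)}=0 .
\end{aligned}
$$

Take graded-commuting coordinates $A^r,B^I,C^I$ of degrees $1,2,3$ on $V[1]\oplus W[2]\oplus W[3]$. The vector field of [LSS, §5.1], with its coefficients written out, is the degree one derivation

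$$
\begin{aligned}
QA^t&=\tfrac12f_{rs}{}^tA^rA^s-h^t_IB^I,\\
QB^I&=C^I-\big(d^I_{rs}h^s_J-g^{It}b_{Jtr}\big)A^rB^J-\tfrac16d^I_{rs}f_{pq}{}^sA^rA^pA^q,\\
QC^I&=g^{It}b_{Jtr}\Big(A^rC^J+\tfrac12h^r_LB^LB^J+\tfrac13d^J_{us}h^s_LA^rA^uB^L-\tfrac1{12}d^J_{us}f_{pq}{}^sA^rA^uA^pA^q\Big).
\end{aligned}
\tag{1}
$$

Regard the tensors as linear or bilinear maps
$$f:V\times V\to V,\quad d:V\times V\to W,\quad h:W\to V,\quad g:V^*\to W,\quad b:V\times W\to V^*,$$
where $b(x,w)_t=b_{Jtr}x^rw^J$. Put $\beta=gb:V\times W\to W$.

Let $K\subseteq W$ be a subspace containing all values of $\beta$. Then $QC$ is $K$-valued, so $Q$ restricts to
$$M_K=V[1]\oplus W[2]\oplus K[3].$$

**Theorem.** *Assume (H1)–(H7). Then $Q^2=0$ on $M_K$ if and only if $K\subseteq\ker h$. In particular, by (H4), $Q^2=0$ on $M_{\operatorname{im}g}$.*

The last assertion is the main theorem of Lavau, Samtleben and Strobl [LSS, Theorem 5.1]. There $M_{\operatorname{im}g}$ is called $\widetilde{\mathcal W}=\operatorname{Im}\phi$, and the restriction of $Q$ is called $\widetilde Q$. Equivalently, the Taylor coefficients of (1) make $\operatorname{im}g\to W\to V$ a Lie 3-algebra.

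## 2. Earlier proofs, and what is new

**Direct verification.** Palmer and Sämann [PS] wrote (H1)–(H7) without indices. Independently of [LSS], they obtained Lie 2- and Lie 3-algebras in special cases, including $g=b=0$ and $\ker g=0$ (see also [P, §5.3.3]). The general theorem is proved in [LSS, Appendix A] by splitting $Q^2=0$ into twelve tensor identities. Most of that proof concerns the five that express $Q^2C=0$. It uses (H8) and three auxiliary tensors belonging to the 4-form level of the hierarchy.

**Bianchi identities.** A second route is indicated in [LSS], though not carried out. One first proves the Bianchi identities stated in [SSW] for the 2-, 3- and 4-form field strengths. One then applies a theorem of Grützmann and Strobl [GS], which converts such identities into $Q^2=0$.

**Derived brackets.** Tensor hierarchies can be encoded in differential graded Lie algebras [GHP, L]. These give $L_\infty$-algebras by a theorem of Fiorenza–Manetti and Getzler [FM, G]. Lavau and Palmkvist apply this to the six-dimensional model [LP, §4.3]; related general constructions are in [KS, BKS]. To obtain the theorem in this way, one must construct the differential graded Lie algebra, invoke the derived bracket theorem, truncate, and identify the result with (1).

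**This paper.** The contribution is the proof in §§3–4. It works directly with (1) and uses no auxiliary tensors, field strengths, auxiliary Lie algebra or quoted theorem. The computation in degrees 1 and 2 reduces to equations (5)–(7) below, and degree 3 needs no computation. The proof also shows that (H8) is unnecessary, and that $\operatorname{im}g$ can be enlarged to $\ker h$ but no further.

Some ingredients are known. The action $\circ$ below, the covariant derivative, and the reading of the constraints as invariance conditions come from [SSW] and [PS]; we rederive what we use. Step 3 is an instance of a standard homological device (compare [BFLS]). It parallels the remark in [SSW, §2.1] that the last Bianchi identity follows from the preceding ones.

## 3. The constraints as five rules

### The action

Let $x\in V$ act on $y\in V$, $w\in W$ and $\lambda\in V^*$ by
$$
x\circ y=hd(x,y)-f(x,y),\qquad x\circ w=2d(x,hw)-\beta(x,w),\qquad (x\circ\lambda)(y)=-\lambda(x\circ y).
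\tag{2}
$$
The first two actions have matrices
$$X_{rs}{}^t=d^J_{rs}h^t_J-f_{rs}{}^t,\qquad X_{rI}{}^J=2d^J_{rs}h^s_I-g^{Js}b_{Isr}.$$
Call a multilinear map $m$ *invariant* if, for all $x\in V$,
$$x\circ m(y_1,\dots,y_n)=\sum_i m(y_1,\dots,x\circ y_i,\dots,y_n).$$
Linear combinations and composites of invariant maps are invariant. The constraints now read as follows.

- (H5) and (H6) say that each $hw$ acts as zero on $V$ and on $W$.
- (H1) is $X_{ru}{}^sd^I_{sv}+X_{rv}{}^sd^I_{us}=X_{rJ}{}^Id^J_{uv}$, so $d$ is invariant.
- (H2) is $X_{rs}{}^ub_{Iut}+X_{rt}{}^ub_{Isu}+X_{rI}{}^Jb_{Jst}=0$, so $b$ is invariant.
- (H7) and (H4) give $g(x\circ\lambda)=-\beta(x,g\lambda)=x\circ g\lambda$, so $g$ is invariant.
- (H4) and (H5) give $h(x\circ w)=2hd(x,hw)=x\circ hw+hw\circ x=x\circ hw$, so $h$ is invariant.

The map $\circ:V\times W\to W$ is built from $d,h,g,b$. It is therefore invariant too.

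### Signs

View $A$, $B$, $C$ as functions on $M_K$ with values in $V$, $W$, $K$. Extend every bilinear map $m$ to vector-valued functions by multiplying their components in the order written. Then
$$Q\,m(U,U')=m(QU,U')+(-1)^{|U|}m(U,QU').$$
The symmetry of $d$ and the antisymmetry of $f$ persist whenever one argument is even. Define the even $V$-valued functions
$$N=\tfrac12A\circ A=-\tfrac12f(A,A),\qquad Z=hB,\qquad E=N+Z .$$
Here we used $d(A,A)=0$, which holds because the $A^r$ anticommute. For the same reason, an invariant bilinear map satisfies
$$A\circ m(A,U)=2m(N,U)-m(A,A\circ U).\tag{3}$$

### The rules

For every even $V$-valued function $U$:

$$
\begin{aligned}
&\text{(R1)}&& 2hd(A,U)=A\circ U+U\circ A,\\
&\text{(R2)}&& Z\circ(\,\cdot\,)=0\ \text{ on $V$- and $W$-valued functions},\\
&\text{(R3)}&& N\circ A=2A\circ N,\\
&\text{(R4)}&& A\circ d(A,U)=2d(N,U)-d(A,A\circ U),\\
&\text{(R5)}&& A\circ(A\circ B)=N\circ B .
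\end{aligned}
$$

Rule (R1) follows from (2), and (R2) restates (H5) and (H6). Rules (R4) and (R5) are (3) for $m=d$ and for $m=\circ:V\times W\to W$. For (R3), contract (H3) with $A^pA^qA^r$ to get $hd(A,N)=3f(A,N)$. Then (2) gives $A\circ N=2f(A,N)$ and $N\circ A=4f(A,N)$.

## 4. Proof of the theorem

The part of $Q^2A$ linear in the coordinates is $-hC$, so the condition $K\subseteq\ker h$ is necessary. Assume it from now on, so that $hC=0$.

Put $D=Q+A\circ{}$. By (2), (R2) and $hC=0$,
$$\beta(A,B)=2d(A,Z)-A\circ B,\qquad \beta(Z,B)=2d(Z,Z),\qquad\beta(A,C)=-A\circ C .$$
Hence, with $Y=Z+\frac12N$, the definition (1) becomes
$$
QA=-E,\qquad DB=C+d\big(A,Z+\tfrac13N\big),\qquad DC=d(Z,Z)+\tfrac13\beta\big(A,d(A,Y)\big).
\tag{4}
$$

**Step 1: $Q^2A=0$.** Since $h$ is invariant, $DZ=hDB$. By (4) and (R1)–(R3),
$$
\begin{aligned}
DN&=\tfrac12(A\circ E-E\circ A)+A\circ N=\tfrac12A\circ E,\\
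DZ&=\tfrac12A\circ Z+\tfrac16(A\circ N+N\circ A)=\tfrac12A\circ E.
\end{aligned}
\tag{5}
$$
Adding these gives $DE=A\circ E$, that is, $QE=0$. Thus $Q^2A=0$.

**Step 2: $Q^2B=0$.** By (R2) and (R5),
$$D^2B=Q^2B+(QA)\circ B+A\circ(A\circ B)=Q^2B .$$
By (4), it therefore suffices to show that $DC+D\,d(A,Z+\frac13N)=0$.

Rule (R4) and $QA=-E$ give $D\,d(A,U)=d(N-Z,U)-d(A,DU)$. With (5), this yields
$$
\begin{aligned}
D\,d\big(A,Z+\tfrac13N\big)&=d\big(N-Z,\,Z+\tfrac13N\big)-\tfrac23d(A,A\circ E)\\
&=-d(Z,Z)+\tfrac23d(N,Y)-\tfrac23d(A,A\circ E).
\end{aligned}
\tag{6}
$$
On the other hand,
$$
\begin{aligned}
\beta\big(A,d(A,Y)\big)&=d\big(A,2hd(A,Y)\big)-A\circ d(A,Y)&&\text{by (2)}\\
&=d(A,\,2A\circ Y+Y\circ A)-2d(N,Y)&&\text{by (R1), (R4)}\\
&=2d(A,A\circ E)-2d(N,Y)&&\text{by (R2), (R3).}
\end{aligned}
\tag{7}
$$
Substituting (7) into (4) shows that $DC$ is the negative of (6). Thus $Q^2B=0$.

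**Step 3: $Q^2C=0$.** By (1), $C=QB-P$, where $P$ is a polynomial in the components of $A$ and $B$ alone. The square of an odd derivation is a derivation, so Steps 1 and 2 give $Q^2P=0$. Therefore
$$Q^2C=Q(Q^2B)-Q^2P=0 .$$

The derivation $Q^2$ vanishes on all coordinates of $M_K$, so it is zero. ∎

## 5. A by-product: the unprojected hierarchy

In [LSS, §5.1], $M_{\operatorname{im}g}$ is pictured as the truncation of a larger Q-manifold with unprojected degree 3 coordinates $c_t$, where $C=-gc$. The existence of that larger manifold is assumed there but not proved. In our notation, its vector field must act on $A$ and $B$ by (1), and on $c$ by
$$Qc=R-e,\qquad R=-A\circ c-\tfrac12b(Z,B)-\tfrac13b\big(A,d(A,Y)\big),$$
where $e$ is linear in new coordinates of degree 4. Palmer and Sämann [PS] consider extending the complex by $\ker g$. The argument of Step 3 shows that this choice always works.

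**Corollary.** *Assume (H1)–(H7). Let $A,B,c,e$ be the coordinates on*
$$V[1]\oplus W[2]\oplus V^*[3]\oplus(\ker g)[4].$$
*The formulas above, together with $Qe=QR$, define a vector field with $Q^2=0$. The map $(A,B,c,e)\mapsto(A,B,-gc)$ is a Q-morphism onto $M_{\operatorname{im}g}$.*

*Proof.* Since $R$ does not involve $e$, the expression $QR$ is determined by $QA$, $QB$ and $Qc$. Put $C=-gc$. As $ge=0$, we have $QC=-gR$, which is the third line of (1) by (H7). So $A,B,C$ satisfy (1), and the theorem shows that $Q^2$ vanishes on them.

It follows that $g(QR)=-Q^2C=0$. Hence $QR$ takes values in $\ker g$, and $Qe=QR$ is a legitimate definition. It gives $Q^2c=QR-Qe=0$. Finally, $Q^2e=Q^2R=0$, because $R$ is a polynomial in $A,B,c$. The projection is a Q-morphism because $A,B,C$ satisfy (1). ∎
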